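\documentclass[11pt,centertags]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[A short proof of the splitting theorem]{A short proof of the Cheeger-Gromoll splitting theorem for groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Wang proved that a finitely generated group with an undistorted element is virtually abelian if its conjugation curvature is non-negative, outside a ball, on a subgroup of finite index. We prove this in two paragraphs. By a separate counting argument, we also show that the undistorted element is not needed, which answers two of their questions.
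\end{abstract}

\maketitle

\section{Introduction}

Non-negative Ricci curvature puts strong restrictions on the fundamental group of a closed manifold. The sharpest of them come from the splitting theorem of Cheeger and Gromoll \cite{CG}.

\begin{theorem}
A complete Riemannian manifold of non-negative Ricci curvature that contains a line is isometric to a product with a factor $\mathbb R$.
\end{theorem}

By applying it to the universal cover, one finds that the fundamental group is virtually abelian. This note concerns a discrete form of that conclusion. The relevant curvature is due to Bar-Natan, Duchin and Kropholler \cite{BDK}, and we normalize it as in \cite{NW}.

\begin{definition}
Let $S$ be a finite symmetric generating set of a group $\Gamma$, with word length $|\cdot|$. The \emph{curvature} at $x\in\Gamma$ is
\begin{equation}\label{eq:kappa}
\kappa(x)=\frac1{|S|}\sum_{s\in S}\bigl(|x|-|sxs^{-1}|\bigr).
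\end{equation}
\end{definition}

The role of the line is played by an \emph{undistorted} element, meaning an element $w$ for which $n\mapsto w^n$ embeds $\ZZ$ quasi-isometrically in $\Gamma$. Our main purpose is to give a simpler proof of the following theorem of Nguyen and Wang \cite[Theorem 1.3]{NW}.

\begin{theorem}\label{thm:main}
Suppose that $\kappa\ge0$ at all but finitely many elements of some finite index subgroup of $\Gamma$, and that $\Gamma$ contains an undistorted element. Then $\Gamma$ is virtually abelian.
\end{theorem}

The proof rests on one observation: by the minimum principle, an element of large stable norm has a centralizer of finite index (Lemma \ref{lem:min}). An undistorted element supplies enough such elements to generate a subgroup of finite index, and the center of that subgroup is the abelian group we want.

Nguyen and Wang ask how fast a group of non-negative curvature can grow, and whether the undistorted element can be dispensed with \cite[Questions 5.1 and 5.2]{NW}. Our next theorem settles both questions. Its proof is independent of the first one and takes about a page.

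\begin{theorem}\label{thm:general}
Suppose that $\kappa\ge0$ at all but finitely many elements of a finite index normal subgroup $N$ of $\Gamma$. Then either $\Gamma$ is virtually cyclic, or the centralizer of $N$ has finite index in $\Gamma$. In both cases $\Gamma$ is virtually abelian.
\end{theorem}

For $N=\Gamma$, this is the direct implication of the second splitting theorem of Nguyen and Wang \cite[Theorem 1.4]{NW}, now without an undistorted element.

\medskip
\noindent\textbf{More on history.}
The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{NW}. It shows that, within a finite index normal subgroup, the infinite conjugacy classes all meet one ball, so that there are finitely many of them. The pigeonhole principle then gives each element of such a class two conjugate powers, and a distortion estimate shows that the element is distorted. From this it is deduced that the elements with finite classes form a subgroup of finite index.

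We keep from \cite{NW} the idea that infinite classes meet a fixed ball, and the passage to the centralizer of an undistorted element. The closing step, intersecting the centralizers of generators, is standard and appears in both \cite{BDK} and \cite{NW}. The simplification is that the stable norm need not be shown to vanish on infinite classes. It is enough that it is bounded there, and this is immediate. The count of classes, the pigeonhole argument, the distortion estimate and the study of the subgroup of finite classes all drop out.

For Theorem \ref{thm:general} we borrow the device of summing the curvature over a ball. It comes from the Bonnet-Myers type theorem of \cite{BDK}, and it is used in \cite[Proposition 3.6]{NW} to bound the number of elements of a sphere that conjugation can lengthen. The new step is Proposition \ref{prop:linear}, which turns such a bound into linear growth.

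There is a parallel theory for Ollivier's curvature \cite{Oll}. By the work of Brena, Hutchcroft and M\"unch \cite{BHM} and of Brena and Bru\`e \cite{BB}, a group having a Cayley graph of non-negative Ollivier curvature is virtually abelian. Their hypothesis concerns adjacent vertices, about which ours says nothing, and we do not use their results.

\medskip
Section \ref{sec:background} fixes notation and proves the minimum principle. Section \ref{sec:splitting} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:growth}, which is not needed for that proof, treats growth and Theorem \ref{thm:general}. Section \ref{sec:discussion} contains some remarks and a question. Results of \cite{NW} are numbered as in the arXiv version.

\section{Background}\label{sec:background}

We write $B(r)=\{x\in\Gamma:|x|\le r\}$, and $Z_\Gamma(x)$ for the centralizer of $x$. The index of $Z_\Gamma(x)$ is the size of the conjugacy class of $x$. We use two textbook facts about a finite index subgroup of $\Gamma$: it is finitely generated, and it contains a finite index normal subgroup of $\Gamma$.

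\subsection{Distortion}

The \emph{stable norm} of $x\in\Gamma$ is $\ell(x)=\lim_{n\to\infty}|x^n|/n$. The limit exists by subadditivity, and it is positive when $x$ is undistorted. Clearly $\ell(x)\le|x|$ and $\ell(x^k)=k\ell(x)$ for $k\ge1$. Conjugation by $g$ changes lengths by at most $2|g|$, so $\ell$ is constant on conjugacy classes. Finally, if $t$ commutes with $z$, then $z^{kn}=t^{-n}(tz^k)^n$, and hence
\begin{equation}\label{eq:commute}
\ell(tz^k)\ge k\ell(z)-|t|\qquad(k\ge1).
\end{equation}

\subsection{Non-negative curvature}

From now on, $N$ is a normal subgroup of $\Gamma$ and $R\ge0$ is an integer such that
\begin{equation}\label{eq:hyp}
\kappa(x)\ge0\quad\text{for all }x\in N\text{ with }|x|>R.
\end{equation}

\begin{lemma}\label{lem:min}
If $x\in N$ and $\ell(x)>R$, then $Z_\Gamma(x)$ has finite index in $\Gamma$.
\end{lemma}

\begin{proof}
Let $y$ be any shortest conjugate of $x$. Then $y\in N$ and $|y|\ge\ell(y)=\ell(x)>R$, so $\kappa(y)\ge0$. By minimality no term of the sum \eqref{eq:kappa} for $\kappa(y)$ is positive, so all of them vanish. Thus $sys^{-1}$ is again a shortest conjugate for every $s\in S$. Since $S$ generates $\Gamma$, all conjugates of $x$ have the same length, and there are only finitely many of them.
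\end{proof}

\section{Splitting theorem}\label{sec:splitting}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After shrinking the given subgroup, we have a finite index normal subgroup $N$ and an integer $R$ satisfying \eqref{eq:hyp}. The undistorted element has a power $z\in N$ with $\ell(z)>R$. By Lemma \ref{lem:min}, the subgroup $H=N\cap Z_\Gamma(z)$ has finite index in $\Gamma$, so it has a finite generating set $t_1,\dots,t_m$. By \eqref{eq:commute}, we can choose $k$ so large that $\ell(t_iz^k)>R$ for all $i$. The elements
\[
z,\ t_1z^k,\ \dots,\ t_mz^k
\]
also generate $H$, and by Lemma \ref{lem:min} each of them has a centralizer of finite index. The intersection of these centralizers with $H$ is the center of $H$. It is therefore an abelian subgroup of finite index in $\Gamma$.
\end{proof}

\section{Growth}\label{sec:growth}

We now do without the undistorted element. We keep the assumption \eqref{eq:hyp} and write $B_N(r)=N\cap B(r)$. All radii are integers.

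\subsection{Infinite conjugacy classes force linear growth}

We first show that conjugation moves few elements out of a ball. Put
\[
L=-|S|\sum_{x\in B_N(R)}\kappa(x).
\]

\begin{lemma}\label{lem:flux}
For every $r\ge R$ and $g\in\Gamma$, at most $L|g|$ elements $x\in B_N(r)$ satisfy $|gxg^{-1}|>r$.
\end{lemma}

\begin{proof}
By \eqref{eq:hyp},
\[
-L\le|S|\sum_{x\in B_N(r)}\kappa(x)=\sum_{(s,x)\in S\times B_N(r)}\bigl(|x|-|sxs^{-1}|\bigr).
\]
The terms with $|sxs^{-1}|\le r$ sum to zero, since the involution $(s,x)\mapsto(s^{-1},sxs^{-1})$ permutes these pairs and reverses the sign of each term. Every other term is at most $-1$, so there are at most $L$ other terms. This proves the lemma for $g\in S$.

In general, conjugate by the letters of a shortest word for $g$ one at a time. Conjugation is injective, so at each of the $|g|$ steps at most $L$ elements leave $B_N(r)$ for the first time.
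\end{proof}

\begin{proposition}\label{prop:linear}
If $N$ contains an infinite conjugacy class of $\Gamma$, then
\[
|B_N(r-R)|\le2L(2r+1)\qquad\text{for all large }r.
\]
\end{proposition}

\begin{proof}
Take $r\ge R$ so large that the class meets $B(2r)$. The class is not contained in this ball, so it has an element $y$ with $|y|\le2r<|sys^{-1}|$ for some $s\in S$.

Suppose that an element of $N\setminus B(R)$ is lengthened by conjugation by some generator. Then \eqref{eq:hyp} forces it to be shortened by conjugation by another. The shorter element is in turn lengthened by a generator, namely by undoing that step. So, starting from $y$, we can keep shortening until we reach some $a\in B_N(R)$, and this takes at most $2r$ steps. Reversing the steps and then conjugating by $s$, we obtain $g\in\Gamma$ with
\[
|g|\le2r+1\qquad\text{and}\qquad|gag^{-1}|>2r.
\]

Let $E=\{x\in B_N(r):|gxg^{-1}|>r\}$, so that $|E|\le L(2r+1)$ by Lemma \ref{lem:flux}. For $u\in B_N(r-R)$, both $u$ and $ua$ lie in $B_N(r)$. At least one of them lies in $E$, because
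\[
2r<|gag^{-1}|\le|gug^{-1}|+|g(ua)g^{-1}|.
\]
Hence $B_N(r-R)\subset E\cup Ea^{-1}$, which gives the bound.
\end{proof}

\subsection{Removing the undistorted element}

The next lemma is a classical theorem of Justin \cite{Jus}; see also \cite{WD,TY}. For completeness we include a proof, based on the periodicity argument of Morse and Hedlund \cite{MH}.

\begin{lemma}\label{lem:justin}
If $|B(r)|\le Cr$ for some $C$ and all $r\ge1$, then $\Gamma$ is virtually cyclic.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is infinite. Order $S$, and call a word \emph{minimal} if it is lexicographically first among the shortest words representing the same element. Subwords of minimal words are minimal, so K\"onig's lemma gives a right-infinite word $\omega$ whose finite subwords are all minimal.

Let $p(n)$ be the number of distinct subwords of $\omega$ of length $n$. The function $p$ is non-decreasing, and $p(1)+\dots+p(n)\le|B(n)|\le Cn$. So $p$ is bounded, and $p(n+1)=p(n)$ for some $n$. Then any $n$ consecutive letters of $\omega$ determine the next one, so $\omega$ is eventually periodic. Its period represents an element $v$ with $|v^k|=k|v|>0$ for all $k\ge1$.

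If $g_1,\dots,g_m$ lie in distinct left cosets of $\langle v\rangle$, then the $mk$ elements $g_iv^j$ with $1\le j\le k$ are distinct and lie in $B(k|v|+\max_i|g_i|)$. Letting $k\to\infty$ gives $m\le C|v|$. Thus $\langle v\rangle$ has finite index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Choose $R$ so that \eqref{eq:hyp} holds. If $N$ contains no infinite conjugacy class of $\Gamma$, then each of its finitely many generators has a centralizer of finite index. The centralizer of $N$ then has finite index too, and its intersection with $N$ is an abelian subgroup of finite index.

Otherwise, $|B_N(r)|$ grows at most linearly by Proposition \ref{prop:linear}. If $B(D)$ meets every coset of $N$, then $|B(r)|\le[\Gamma:N]\,|B_N(r+D)|$. So $\Gamma$ is virtually cyclic by Lemma \ref{lem:justin}.
\end{proof}

Passing from a finite index subgroup to a normal one, we get the following.

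\begin{corollary}\label{cor:negative}
Let $\Gamma$ be finitely generated and not virtually abelian. Then, for every finite symmetric generating set, every finite index subgroup of $\Gamma$ contains infinitely many elements of negative curvature.\qed
\end{corollary}

This applies, for example, to all infinite finitely generated torsion groups, which have no undistorted elements.

\section{Further discussions}\label{sec:discussion}

Both alternatives in Theorem \ref{thm:general} are needed, already for $N=\Gamma$. The group $\ZZ^2$ has $\kappa\equiv0$ and is not virtually cyclic. The infinite dihedral group, generated by two involutions, has $\kappa(x)=0$ for $|x|>1$ and has trivial center.

By Theorem \ref{thm:general}, a group whose curvature is non-negative outside a ball has polynomial growth. This is the answer to \cite[Question 5.1]{NW}, and the groups $\ZZ^d$ show that every degree occurs.

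Our arguments need the set of negatively curved elements to be finite, and they give no quantitative form of Corollary \ref{cor:negative}.

\begin{question}
If $\Gamma$ is not virtually abelian, how slowly can the number of elements of negative curvature in $B(r)$ grow with $r$?
\end{question}

\end{document}
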